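# A short proof of the Feynman path integral formulas for the magnetic Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albeverio, Cangiotti and Mazzucchi constructed the magnetic Feynman integral as a limit of finite-dimensional oscillatory integrals. They treated band-limited vector potentials order by order, and linear vector potentials with a counterterm. We give short proofs of both results. The first rests on two applications of Itô's formula, and the second on one conditional expectation. The proofs also give a larger radius of convergence and a longer time interval.

## 1. Statements

Fix $d\ge1$ and $\hbar,t>0$, and put $\sigma=e^{i\pi/4}\sqrt\hbar$, so that $\sigma^2=i\hbar$. Dot products on $\mathbb C^d$ are bilinear.

Let $\mathcal H$ be the Hilbert space of absolutely continuous paths $\gamma:[0,t]\to\mathbb R^d$ with $\gamma_0=0$ and $\|\gamma\|^2=\int_0^t|\dot\gamma_s|^2ds<\infty$. The *Fresnel integral* over an $N$-dimensional subspace $K\subset\mathcal H$ is
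$$
\mathcal I_K(F)=\lim_{\varepsilon\to0}\,(2\pi i\hbar)^{-N/2}\int_K e^{i\|\gamma\|^2/2\hbar}F(\gamma)\,\chi(\varepsilon\gamma)\,d\gamma .
$$
The limit must exist and be the same for all Schwartz functions $\chi$ with $\chi(0)=1$. The *Feynman map* is $\mathcal I(F)=\lim_n\mathcal I_{P_n}(F)$, where $P_n$ is the space of polygonal paths with vertices at the times $jt/n$.

A function on a Euclidean space is *band-limited, with band $R$*, if it has the form $\int e^{ik\cdot y}\mu(dk)$ for a finite complex measure $\mu$ supported in $|k|\le R$. It extends to an entire function, which is $O(e^{R|\operatorname{Im}z|})$ together with each of its derivatives.

Throughout, $\psi_0\in L^2(\mathbb R^d)$ has Fourier transform supported in $|k|\le\rho$, and $\omega$ is a standard Brownian motion in $\mathbb R^d$. Given a real vector potential $a$, a real scalar potential $V$ and a point $x\in\mathbb R^d$, put
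$$
H_\lambda=\tfrac12(-i\hbar\nabla-\lambda a)^2+\lambda V,\qquad
S(\gamma)=-\frac i\hbar\int_0^t\big(a(x+\gamma_s)\cdot\dot\gamma_s+V(x+\gamma_s)\big)\,ds,
$$
$$
X_s=x+\sigma\omega_s,\qquad
Y_s=-\frac i\hbar\int_0^s\big(\sigma\,a(X_\tau)\circ d\omega_\tau+V(X_\tau)\,d\tau\big).
$$
Here $\circ$ denotes the Stratonovich integral. Write $-\frac i\hbar H_\lambda=L_0+\lambda L_1+\lambda^2L_2$, where
$$
L_0=\tfrac{i\hbar}2\Delta,\qquad L_1=a\cdot\nabla+\tfrac12\operatorname{div}a-\tfrac i\hbar V,\qquad L_2=-\tfrac i{2\hbar}\,a\cdot a .
$$
The *Dyson coefficients* are $\phi_m=0$ for $m<0$, $\phi_0(s)=e^{sL_0}\psi_0$, and
$$
\phi_m(s)=\int_0^se^{(s-\tau)L_0}\big(L_1\phi_{m-1}(\tau)+L_2\phi_{m-2}(\tau)\big)\,d\tau\qquad(m\ge1).\tag{1}
$$

**Theorem 1 (band-limited potentials).** *Let $a$ and $V$ have band $R$, and let $\alpha=\sup_{\mathbb R^d}|a|$. For every $x$ and every $m\ge0$, the following Feynman map exists, and*
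$$
\frac1{m!}\,\mathcal I\big(\psi_0(x+\gamma_t)\,S(\gamma)^m\big)=\frac1{m!}\,\mathbb E\big[\psi_0(X_t)\,Y_t^m\big]=\phi_m(t,x).\tag{2}
$$
*For complex $\lambda$ with $|\lambda|\,\alpha Rt<1$, the series $\psi(s)=\sum_m\lambda^m\phi_m(s)$ converges in $L^2$ for $0\le s\le t$. It solves $i\hbar\,\partial_s\psi=H_\lambda\psi$ with $\psi(0)=\psi_0$. If $\lambda$ is also real, then $\psi(t)=e^{-itH_\lambda/\hbar}\psi_0$.*

For the second theorem, let $a(y)=My$ with $M$ a real matrix, let $V=0$, and put $H=H_1$. Let $(e_k)$ be any orthonormal basis of $\mathcal H$, and let $K_n=\operatorname{span}(e_1,\dots,e_n)$. Put
$$
\xi_k=\int_0^t\dot e_k\cdot d\omega,\qquad \omega^n=\sum_{k\le n}\xi_ke_k,\qquad q(\gamma)=\int_0^tM\gamma_s\cdot\dot\gamma_s\,ds,
$$
$$
r_n=\frac12\sum_{k\le n}\int_0^t(M-M^{T})e_k\cdot\dot e_k\,ds .
$$
For $d=3$ this is $r_n=\frac12\,\mathbf B\cdot\sum_{k\le n}\int_0^te_k\wedge\dot e_k\,ds$, where $\mathbf B=\operatorname{curl}a$.

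**Theorem 2 (linear potentials).**

*(a) The variables $q(\omega^n)-r_n$ converge to $Q=\int_0^tM\omega_s\circ d\omega_s$, almost surely and in every $L^p$ with $p<\infty$.*

*(b) If $t\|M\|<1$, where $\|M\|$ is the operator norm, then for every $x$*
$$
\lim_{n\to\infty}e^{-r_n}\,\mathcal I_{K_n}\big(\psi_0(x+\gamma_t)\,e^{S(\gamma)}\big)=\mathbb E\big[\psi_0(X_t)\,e^{Y_t}\big].\tag{3}
$$
*This limit is independent of the basis and equals $(e^{-itH/\hbar}\psi_0)(x)$ for almost every $x$.*

*(c) If $M\ne M^T$, there is a basis for which $r_n\to+\infty$. So for $\psi_0\neq0$ the factor $e^{-r_n}$ in (3) cannot be omitted.*

## 2. Earlier work and what is new

The best previous versions of these statements are due to Albeverio, Cangiotti and Mazzucchi [1]. I know of no later simplification of their proofs.

- Theorem 1 contains Theorems 2–4 of [1]. There the series is shown to converge for $|\lambda|<(4\alpha^2r^2t^2+2\alpha^2t/\hbar)^{-1/2}$, where $r=\max(\rho,R)$. Our radius $1/(\alpha Rt)$ is more than twice as large, and it does not depend on $\rho$, $\hbar$ or $V$.
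- Theorem 2 contains Theorem 6 and Corollary 1 of [1], with the correction below. The corollary assumes $t\|M\|<\pi/4$.

**A correction.** In the arXiv text of [1], Corollary 1 subtracts $r_n$ from the line integral, which gives the factor $e^{ir_n/\hbar}$. It also omits the shift by $x$ in the argument of $a$. By (b) and (c), no factor of modulus one can work for all bases. The term to subtract is $i\hbar r_n$. This gives (3), and it is the form to which the argument of [1] leads.

Constant fields in the Coulomb gauge were treated earlier in [2]. Basis-independent renormalized line integrals were obtained in [3] from a lemma of Ramer. Ichinose [4] proved $L^2$ convergence of polygonal time slicing by operator methods, which is a different statement from (2) and (3).

The main contribution here is the simpler argument.

| Step | In [1] | Here |
|---|---|---|
| Fresnel to Gaussian integrals | Two analytic continuations in a sector | A plane-wave identity |
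| Polygons to Stratonovich integrals | Taylor expansion and the moment estimates of Appendix A | Itô's formula on each segment |
| Convergence of the series | Operator words and binomial sums | One induction |
| Identification of its terms | Analytic semigroups, Feynman–Kac–Itô formula, continuation in time | One martingale |
| The counterterm | An eigenvalue problem and the theorems of Itô–Nisio, Ramer and Stokes | One conditional expectation |

The underlying ideas have precedents. Complex scaling of Brownian motion is Doss's method [5], and it is linked to Fresnel integrals in [6]. Lemma 2 is a form of the Wong–Zakai theorem [7]. The induction is an estimate of Ovsyannikov type in a scale of spaces. Conditioning is a familiar way to approximate Lévy area; see [8]. Inequality (7) is Opial's.

No result of [1] is used. Besides basic Fourier analysis and operator theory, we need Itô's formula, martingale convergence, and the Burkholder–Davis–Gundy (BDG) inequality
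$$
\mathbb E\Big|\int_0^th\cdot d\omega\Big|^p\le C_p\,\mathbb E\Big(\int_0^t|h|^2ds\Big)^{p/2}\qquad(p\ge2).
$$
The last step of Theorem 2(b) follows [1] in using the classical Feynman–Kac–Itô formula for the heat equation. Theorem 1 does not need it.

## 3. Two lemmas

For a finite-dimensional $K\subset\mathcal H$, let $\mathcal A(K)$ be the algebra generated by the polynomials and the band-limited functions on $K$. Its elements are finite sums of products of one polynomial and one band-limited function.

**Lemma 1.** *Let $G$ be a standard Gaussian vector in $K$, and let $f\in\mathcal A(K)$. Let $q$ be any real quadratic form on $K$ such that $\|\gamma\|^2-2q(\gamma)$ is positive definite. Then*
$$
\mathcal I_K\big(e^{-iq/\hbar}f\big)=\mathbb E\big[e^{q(G)}f(\sigma G)\big].
$$

*Proof.* Make a real linear substitution that turns $\|\gamma\|^2-2q(\gamma)$ into $|y|^2$. It produces the same Jacobian on both sides and preserves the classes of amplitudes and cutoffs. So we may assume $q=0$ and $K=\mathbb R^N$.

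Write $\chi(y)=\int e^{il\cdot y}g(l)\,dl$, where $g$ is Schwartz and $\int g=1$. The formula for the Fourier transform of $e^{i|y|^2/2\hbar}$ gives
$$
(2\pi i\hbar)^{-N/2}\int e^{i|y|^2/2\hbar}\,e^{ik\cdot y}\chi(\varepsilon y)\,dy=\int e^{-i\hbar|k+\varepsilon l|^2/2}g(l)\,dl .
$$
As $\varepsilon\to0$, the right side tends to $e^{-i\hbar|k|^2/2}=\mathbb E\,e^{ik\cdot\sigma G}$, locally uniformly in $k$ together with all its $k$-derivatives. Differentiate in $k$ to produce polynomial factors, and then integrate against a compactly supported measure $\mu(dk)$. ∎

Let $\pi^n\in P_n$ be the polygon that agrees with $\omega$ at the times $jt/n$. It is a standard Gaussian vector in $P_n$.

**Lemma 2.** *Let $b:\mathbb R^d\to\mathbb C^d$ be smooth, with $b$ and its first two derivatives $O(e^{C|y|})$. Then, in every $L^p$ with $p<\infty$,*
$$
\int_0^tb(\pi^n_s)\cdot\dot\pi^n_s\,ds\;\longrightarrow\;\int_0^tb(\omega_s)\cdot d\omega_s+\frac12\int_0^t\operatorname{div}b(\omega_s)\,ds=\int_0^tb(\omega_s)\circ d\omega_s .
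$$

*Proof.* The integral of $b$ along the segment from $y$ to $y+v$ is
$$
\Lambda(y,v)=\int_0^1b(y+uv)\cdot v\,du .
$$
It satisfies
$$
\Lambda(y,0)=0,\qquad\nabla_v\Lambda(y,0)=b(y),\qquad\Delta_v\Lambda(y,0)=\operatorname{div}b(y).
$$
Let $\underline s$ be the last grid time not exceeding $s$. Apply Itô's formula on each grid interval, with $y$ frozen at the left endpoint, and add:
$$
\int_0^tb(\pi^n_s)\cdot\dot\pi^n_s\,ds=\int_0^t\nabla_v\Lambda(\omega_{\underline s},\omega_s-\omega_{\underline s})\cdot d\omega_s+\frac12\int_0^t\Delta_v\Lambda(\omega_{\underline s},\omega_s-\omega_{\underline s})\,ds .
$$
By continuity of the paths, the two integrands on the right tend to $b(\omega_s)$ and $\operatorname{div}b(\omega_s)$. They are dominated by $C'\exp(C'\sup_{s\le t}|\omega_s|)$, which has moments of all orders. BDG and dominated convergence finish the proof. ∎

## 4. Proof of Theorem 1

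**Step 1: the Feynman map.** In linear coordinates $\gamma=\sum_jy_jh_j$ on $P_n$,
$$
\int_0^ta(x+\gamma_s)\cdot\dot\gamma_s\,ds=\sum_jy_j\int_0^ta(x+\gamma_s)\cdot\dot h_j(s)\,ds .
$$
Each integral on the right is a superposition of plane waves in $y$ with bounded frequencies and finite total mass, so it is band-limited. The same holds for $\int_0^tV(x+\gamma_s)\,ds$ and for $\psi_0(x+\gamma_t)$. Since $\pi^n_t=\omega_t$, Lemma 1 with $q=0$ gives
$$
\mathcal I_{P_n}\big(\psi_0(x+\gamma_t)S(\gamma)^m\big)=\mathbb E\big[\psi_0(X_t)\,S(\sigma\pi^n)^m\big].
$$
Apply Lemma 2 to $b(y)=a(x+\sigma y)$, and dominated convergence to the term containing $V$. Then $S(\sigma\pi^n)\to Y_t$ in every $L^p$ with $p<\infty$. As $\psi_0(X_t)$ has moments of all orders, Hölder's inequality gives the first equality in (2).

**Step 2: the series.** Let $\mathcal B_r\subset L^2$ be the closed subspace of functions with Fourier support in $|k|\le r$. There is a constant $c$, independent of $r$, such that:

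- $L_0$ is bounded and skew-adjoint on $\mathcal B_r$;
- $L_1$ maps $\mathcal B_r$ to $\mathcal B_{r+R}$ with norm at most $\alpha r+c$;
- $L_2$ maps $\mathcal B_r$ to $\mathcal B_{r+2R}$ with norm at most $c$.

Hence $\phi_m\in C^1([0,t];\mathcal B_{\rho+mR})$, and
$$
\partial_s\phi_m=L_0\phi_m+L_1\phi_{m-1}+L_2\phi_{m-2},\qquad\phi_m(0)=\delta_{m0}\psi_0.\tag{4}
$$

Fix $\varepsilon>0$ and put $w(s)=\varepsilon+(\alpha R+\varepsilon)s$. We claim that, for some constant $A$,
$$
\|\phi_m(s)\|_{L^2}\le A\,w(s)^m\qquad(m\ge0,\ 0\le s\le t).\tag{5}
$$
Choose $m_0\ge2$ with $\varepsilon m_0\ge\alpha\rho+c+c/\varepsilon$, and then choose $A$ so that (5) holds for $m<m_0$. For $m\ge m_0$, induction and $w\ge\varepsilon$ bound the norm of the integrand in (1) by
$$
A\,(\alpha Rm+\alpha\rho+c+c/\varepsilon)\,w^{m-1}\le A\,m(\alpha R+\varepsilon)\,w^{m-1}=A\,(w^m)' .
$$
Integration proves (5).

If $|\lambda|\alpha Rt<1$, choose $\varepsilon$ so that $|\lambda|w(t)<1$. A space derivative of $\phi_m$ costs at most a factor $\rho+mR$. So $\sum\lambda^m\phi_m$ converges in the Sobolev space $W^{2,2}$, uniformly on $[0,t]$. By (4), the series of time derivatives converges uniformly in $L^2$, and $i\hbar\,\partial_s\psi=H_\lambda\psi$.

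For real $\lambda$, the operator $H_\lambda$ is self-adjoint on $W^{2,2}$, since it is a symmetric first-order perturbation of $-\hbar^2\Delta/2$ with bounded coefficients. Thus $e^{isH_\lambda/\hbar}\psi(s)$ has derivative zero, and $\psi(t)=e^{-itH_\lambda/\hbar}\psi_0$.

**Step 3: the martingale.** By Fourier inversion and Cauchy–Schwarz, each $f\in\mathcal B_r$ is entire, with
$$
|\partial^\beta f(z)|\le C_{r,\beta}\|f\|_{L^2}\,e^{r|\operatorname{Im}z|}.
$$
So $\phi_m(s,z)$ is $C^1$ in $s$ and entire in $z$, with jointly continuous derivatives of at most exponential growth. Equation (4) therefore holds on all of $\mathbb C^d$.

Since $\sigma^2=i\hbar$, we have, with all coefficients evaluated at $X_s$,
$$
dY=-\tfrac{i\sigma}\hbar\,a\cdot d\omega+\big(\tfrac12\operatorname{div}a-\tfrac i\hbar V\big)ds,
$$
$$
d[X^j,X^l]=i\hbar\,\delta_{jl}\,ds,\qquad d[X^j,Y]=a_j\,ds,\qquad d[Y,Y]=-\tfrac i\hbar\,a\cdot a\,ds .
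$$
Put $y_k=Y_s^k/k!$ for $k\ge0$, and $y_k=0$ for $k<0$. By Itô's formula, the drift of $y_k\,\phi_j(t-s,X_s)$ is
$$
y_k\,(L_0\phi_j-\partial_s\phi_j)+y_{k-1}\,L_1\phi_j+y_{k-2}\,L_2\phi_j ,
$$
where the functions are evaluated at $(t-s,X_s)$. Now consider
$$
Z_s=\sum_{k=0}^m\frac{Y_s^k}{k!}\,\phi_{m-k}(t-s,X_s).
$$
In the drift of $Z$, the coefficient of each $y_k$ vanishes by (4) with index $m-k$. The coefficient of $d\omega$ is a finite sum of terms $Y_s^k\cdot O(e^{C|\omega_s|})$. It is square integrable, because BDG bounds every moment of $Y_s$ uniformly on $[0,t]$. So $Z$ is a martingale, and
$$
\phi_m(t,x)=Z_0=\mathbb EZ_t=\frac1{m!}\,\mathbb E\big[\psi_0(X_t)Y_t^m\big].
$$
This is the second equality in (2). ∎

## 5. Proof of Theorem 2

**Part (a).** Let $\mathcal F_n$ be the σ-field generated by $\xi_1,\dots,\xi_n$. Since $\mathbb E[\xi_k\omega_s]=e_k(s)$, the centred Gaussian process $\omega-\omega^n$ is independent of $\mathcal F_n$. Completeness of the basis gives $\omega^n_s\to\omega_s$ in $L^2$ for each $s$. In particular, the $\xi_k$ generate $\omega|_{[0,t]}$ up to null sets.

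Let $J=\int_0^tM\omega\cdot d\omega=Q-\frac t2\operatorname{tr}M$ be the Itô integral. The key identity is
$$
J_n:=\mathbb E[J\mid\mathcal F_n]=q(\omega^n)-\mathbb E\,q(\omega^n).\tag{6}
$$
To prove it, take the Riemann sums
$$
q_N(\gamma)=\sum_{j=0}^{N-1}M\gamma_{jt/N}\cdot\big(\gamma_{(j+1)t/N}-\gamma_{jt/N}\big).
$$
Substitute $\omega=\omega^n+(\omega-\omega^n)$ and condition on $\mathcal F_n$. The mixed terms vanish, and the term quadratic in $\omega-\omega^n$ becomes a constant. As $\mathbb E\,q_N(\omega)=0$, this gives
$$
\mathbb E[q_N(\omega)\mid\mathcal F_n]=q_N(\omega^n)-\mathbb E\,q_N(\omega^n).
$$
Let $N\to\infty$. Then $q_N(\omega)\to J$ in $L^2$, and $q_N\to q$ as quadratic forms on the finite-dimensional space $K_n$. This proves (6).

Integrating the symmetric part of $M$ gives
$$
q(\gamma)=\tfrac12\int_0^t(M-M^T)\gamma_s\cdot\dot\gamma_s\,ds+\tfrac12M\gamma_t\cdot\gamma_t .
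$$
Hence $\mathbb E\,q(\omega^n)=r_n+c_n$, where $c_n=\frac12\mathbb E[M\omega^n_t\cdot\omega^n_t]\to\frac t2\operatorname{tr}M$. Thus
$$
q(\omega^n)-r_n=J_n+c_n .
$$
Since $J$ has moments of all orders, martingale convergence proves (a).

**Part (b): the limit.** Put $\theta=t\|M\|$ and $\ell(s)=\int_0^s|\dot\gamma|$. Then
$$
2|q(\gamma)|\le2\|M\|\int_0^t\ell\,\dot\ell\,ds=\|M\|\,\ell(t)^2\le\theta\|\gamma\|^2.\tag{7}
$$
We have $S(\gamma)=-\frac i\hbar\big(Mx\cdot\gamma_t+q(\gamma)\big)$, and the function $f_x(y)=\psi_0(x+y)\,e^{-iMx\cdot y/\hbar}$ is band-limited. Since $\theta<1$, Lemma 1 applies and gives
$$
e^{-r_n}\,\mathcal I_{K_n}\big(\psi_0(x+\gamma_t)e^{S(\gamma)}\big)=\mathbb E\big[f_x(\sigma\omega^n_t)\,e^{J_n+c_n}\big].\tag{8}
$$
By (a), the integrand converges in probability to $f_x(\sigma\omega_t)e^Q=\psi_0(X_t)e^{Y_t}$. It remains to check uniform integrability.

Diagonalize $2q$ on $K_n$. By (6), $J_n=\frac12\sum_j\kappa_j(\eta_j^2-1)$ with independent standard normal variables $\eta_j$. Here $|\kappa_j|\le\theta$ by (7), and $\sum\kappa_j^2=2\,\mathbb EJ_n^2\le2\,\mathbb EJ^2$. So for real $p$ with $|p|\theta<1$,
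$$
\mathbb E\,e^{pJ_n}=\prod_je^{-p\kappa_j/2}(1-p\kappa_j)^{-1/2}\le\exp\Big(C_{p,\theta}\sum_j\kappa_j^2\Big)\le\exp\big(2C_{p,\theta}\,\mathbb EJ^2\big).\tag{9}
$$
Also, $\omega^n_t$ is a centred Gaussian vector with covariance at most $t\,\mathrm{Id}$. So every moment of $f_x(\sigma\omega^n_t)$ is bounded in $n$. Take $p>1$ in (9). By Hölder's inequality, the integrands in (8) are bounded in $L^{p_1}$ for $1<p_1<p$. This proves (3).

**Part (b): the Schrödinger equation.** We use the Feynman–Kac–Itô formula [9, Proposition 2.9], which we state for a real $C^1$ potential $a$. The operator $H=\frac12(-i\hbar\nabla-a)^2$, defined by its quadratic form, is self-adjoint and nonnegative. For $\psi_0\in L^2$, $\tau>0$ and almost every $x$,
$$
(e^{-\tau H/\hbar^2}\psi_0)(x)=\mathbb E\Big[\psi_0(x+\omega_\tau)\exp\Big(-\frac i\hbar\int_0^\tau a(x+\omega_s)\circ d\omega_s\Big)\Big].
$$
(The reference assumes $d\ge2$. For $d=1$, a gauge transformation reduces this to the free heat formula.)

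By (9) and Fatou's lemma, $\mathbb E\,e^{p|Q|}<\infty$ whenever $p\theta<1$. Therefore
$$
W(\zeta,x)=\mathbb E\big[f_x(\zeta\omega_t)\,e^{-i\zeta^2Q/\hbar}\big]
$$
is jointly continuous, and holomorphic in $\zeta$, on the disc $\theta|\zeta|^2<\hbar$. This disc contains $\sigma$, and $W(\sigma,x)$ is the right side of (3).

For real $\zeta>0$ in the disc, the formula above and Brownian scaling give
$$
W(\zeta,\cdot)=e^{-\zeta^2tH/\hbar^2}\psi_0 .
$$
Pair both sides with a function in $C_c(\mathbb R^d)$. Since $H\ge0$, the right side is holomorphic in the sector $|\arg\zeta|<\pi/4$ and continuous on its closure. By the identity theorem and continuity, the equality also holds at $\zeta=\sigma$. There it reads $W(\sigma,\cdot)=e^{-itH/\hbar}\psi_0$.

**Part (c).** Choose orthonormal $u,v\in\mathbb R^d$ with $\beta=\frac12(M-M^T)u\cdot v>0$. The circles
$$
g_k(s)=\frac{\sqrt t}{2\pi k}\Big(\sin\frac{2\pi ks}t\;u+\Big(1-\cos\frac{2\pi ks}t\Big)v\Big),\qquad k\ge1,
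$$
are orthonormal in $\mathcal H$; compare the examples in [1, 3]. The circle $g_k$ contributes $\beta t/(2\pi k)$ to $r_n$, and these contributions have infinite sum.

Complete the circles to an orthonormal basis. By (7), applied to $\frac12(M-M^T)$, each added vector contributes at most $\theta/2$ in absolute value. List the circles in consecutive finite blocks that each contribute at least $\theta$, and insert one added vector after each block. Then $r_n\to+\infty$.

For this basis and $t\|M\|<1$, the integrals without the factor $e^{-r_n}$ diverge at every $x$ where the limit (3) is nonzero. ∎
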